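\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt,leftmargin=*}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BP}[1]{\mathbb P^{\mathrm{br}}_{#1}}
\newcommand{\BE}[1]{\mathbb E^{\mathrm{br}}_{#1}}
\newcommand{\rT}{\rho_{\mathbb T}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SL}{SL}
\title{Range and distance of random walk bridges\\on all vertex-transitive graphs\\[0.5em]
\large\itshape Conditioning to return does not trap the walk}
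\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
On every infinite vertex-transitive graph, the range of a simple random walk
bridge divided by its length converges to $1-F(1/\rho)$, where $F$ is the
first-return generating function and $\rho$ is the spectral radius. Hence the
bridge and the unconditioned walk have the same range constant exactly when the
graph is amenable. This settles three problems of Benjamini, Izkovsky and
Kesten. On sequences of finite graphs, including all vertex-transitive
expanders, the formula holds with $\rho$ replaced by a random eigenvalue. Both
results come from a heat kernel bound for bridges that is uniform over all
vertex-transitive graphs of a given degree. We also prove a Varopoulos--Carne
bound for bridges. Finally, logarithmic girth alone forces the distance
transition into a bounded window, whereas the range can pass through an
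intermediate phase.
\end{abstract}

\section{Introduction}

A random walk on a vertex-transitive graph finds new vertices at a rate equal
to its escape probability. Benjamini, Izkovsky and Kesten~\cite{BIK} asked what
happens to this law when the walk is conditioned to end where it began. They
showed that the rate is unchanged on groups of polynomial growth and on several
other amenable groups, and that it is halved on a regular tree. Their first
three open problems ask whether amenability is the exact condition for the rate
to be unchanged, whether conditioning can reduce a positive rate to zero, and
whether it can raise the rate. A fourth problem concerns the distance reached
by the bridge. They also suggested that on an expander of logarithmic girth the
bridge passes from tree-bridge behavior to unconditioned behavior at a single
critical length. Benjamini~\cite{Ben} recently proved this for Ramanujan graphs,
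with a bounded critical window.

These results use precise information on return probabilities, which is
unavailable on a general graph. The difficulty is that the return event can be
exponentially unlikely. Its cheapest realization might keep the walk in a small
region, whose vertices would then be revisited at widely separated times. We
show that this cannot happen unless the unconditioned walk already makes such
revisits. The estimate depends only on the degree and holds at every time scale,
on finite and infinite graphs alike. It yields the range law on every infinite
vertex-transitive graph, and on finite expanders with no Ramanujan or girth
hypothesis.

The proof counts information. Reveal the midpoint of the bridge, and compare
the law of each earlier step before and after this disclosure. The total
information gained is the entropy of the midpoint. Whenever a long loop starts
at the current vertex and contains the midpoint, transitivity forces a definite
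gain about the next step. Thus frequent long loops require a large entropy.
But frequent long loops also force the midpoint to be at nearly diffusive
distance, so that its entropy is small. Comparing the two bounds gives the
exponent $3/2$ of the regular tree.

For perspective, the range of pinned walks on $\ZZ^d$ was studied by
Hamana~\cite{Ham}. McKenzie, Rasmussen and Srivastava~\cite{MRS} bounded the
range of closed walks on general graphs below by a small power of their length.
Tang~\cite{Tang} studied related questions about return probabilities, mainly
on nonunimodular graphs. Our polynomial approximation goes back to
Carne~\cite{Car}, and the computation of range moments by deleting loops follows
\cite{Ben}. The information that a later position carries about the first step
is a classical tool for unconditioned walks~\cite{KV}. The main external input
is a growth theorem of Tessera and Tointon~\cite{TT}.

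\section{Setup and statements}

Let $G$ be a connected simple vertex-transitive graph of finite degree $D\ge2$.
It may be finite or infinite, and need not be unimodular. Fix a root $o$ and
write $|x|=d(o,x)$. Let $P$ be the transition matrix of simple random walk
$(X_r)$ started at $o$, and put
\[
 p_r(x,y)=P^r(x,y),\qquad u_r=p_r(o,o),\qquad
 \rho=\|P\|=\lim_{r\to\infty}u_{2r}^{1/(2r)},\qquad
 F(z)=\sum_{r\ge1}f_rz^r,
\]
where $f_r$ is the probability that the first return to $o$ is at time $r$.
The renewal identity $\sum_ru_rz^r=(1-F(z))^{-1}$ gives $F(1/\rho)\le1$.
When $u_m>0$, let
\[
 \BP m=\PP(\,\cdot\mid X_m=o),\qquad
 W_m=\frac{|\{X_0,\ldots,X_{m-1}\}|}{m},\qquad
 H_m=\max_{0\le j\le m}|X_j|.
\]
Statements about $W_m$ and $H_m$ refer to the bridge law. Without conditioning,
the normalized range converges to $1-F(1)$. All logarithms are natural.

\begin{theorem}\label{thm:infinite}
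Let $G$ be infinite. As $m\to\infty$ through lengths with $u_m>0$,
\[
 W_m\xrightarrow{\PP}1-F(1/\rho).
\]
The limit is positive if and only if $G$ is transient. It is at most $1-F(1)$,
with equality if and only if $G$ is amenable.
\end{theorem}

This answers Open Problems 1, 2 and 3 of \cite{BIK}.

On a finite graph, different parts of the spectrum dominate the return
probability at different lengths. Let $\nu$ be the spectral measure of $P$ at
$o$, so that $u_r=\int x^r\dd\nu(x)$. For even $m$, let $\Lambda_m$ be a random
variable with law
\[
 \PP(\Lambda_m\in\mathrm dx)=\frac{x^m\,\nu(\mathrm dx)}{u_m}.
\]
If $G$ is finite, this is an eigenvalue chosen with probability proportional to
its $m$th power. We say that $G_n$ converges locally to $G$ if, for each radius,
their rooted balls of that radius are isomorphic for all large $n$. A
superscript $(n)$ marks quantities defined on $G_n$.

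\begin{theorem}\label{thm:finite}
Let $G_n$ be vertex-transitive graphs of degree $D$ converging locally to $G$,
and let $m_n\to\infty$ be even. Assume that
\begin{equation}\label{eq:transience}
 \lim_{L\to\infty}\limsup_{n\to\infty}\sum_{r=L}^{m_n}u^{(n)}_r=0.
\end{equation}
If $|\Lambda^{(n)}_{m_n}|\Rightarrow\Lambda$, then $\rho\le\Lambda\le1$ almost
surely and
\begin{equation}\label{eq:mixture}
 W^{(n)}_{m_n}\ \Rightarrow\ 1-F(1/\Lambda),
\end{equation}
where $F$ and $\rho$ belong to $G$. Condition \eqref{eq:transience} holds for
every sequence of vertex-transitive expanders when $m_n=o(|G_n|)$.
\end{theorem}

Condition \eqref{eq:transience} involves only the unconditioned walk, and the
two convergence assumptions always hold along a subsequence. If $G$ is the
$D$-regular tree with $D\ge3$, then $\rho=\rT:=2\sqrt{D-1}/D$ and
\begin{equation}\label{eq:treeF}
 1-F(1/\lambda)=\frac{D-2+D\sqrt{1-\rT^2/\lambda^2}}{2(D-1)};
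\end{equation}
see \cite[Lemma 5]{Ben}. On $[\rT,1]$ this increases strictly from
$\alpha=\frac{D-2}{2(D-1)}$ to $\beta=\frac{D-2}{D-1}$. The two-point law of
\cite{Ben} is the case in which $\Lambda$ takes only the values $\rT$ and $1$.

Both theorems rest on the following comparison of the bridge with the
unconditioned walk.

\begin{theorem}\label{thm:kernel}
For every $D$ and $\varepsilon>0$ there is $C=C(D,\varepsilon)$ such that, on
every vertex-transitive graph of degree $D$, for all even $m$ and all
$1\le r\le m/2$,
\begin{equation}\label{eq:kernel}
 \max_v\BP m(X_r=v)\le
 C\Bigl(\max_v\PP(X_r=v)+r^{-3/2+\varepsilon}\Bigr).
\end{equation}
\end{theorem}

Both terms are needed. For even $r$ the left side is at least
$u_r=\max_v\PP(X_r=v)$, and on a regular tree of degree at least three it has
order $r^{-3/2}$. In particular, the exponent $3/2$ cannot be increased.
Uniformity over finite graphs also has a spectral consequence.

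\begin{corollary}\label{cor:mult}
The second largest eigenvalue of a connected vertex-transitive graph of degree
$D$ on $N$ vertices has multiplicity at most
$C(D,\varepsilon)N(\log N)^{-3/2+\varepsilon}$.
\end{corollary}

For general regular graphs of bounded degree, the corresponding exponent in
\cite{MRS} is $1/5$. We turn next to the distance questions in Open Problem 4
of \cite{BIK}.

\begin{theorem}\label{thm:distance}
Let $m$ be even.
\begin{enumerate}
\item On every vertex-transitive graph, for all $0\le k\le m$ and all vertices $v$,
\[
 \BP m(X_k=v)\le8e^{-|v|^2/m}.
\]
\item If $G$ is infinite, then $H_m/m\to0$ in probability.
\item On a Cayley graph of $\ZZ_2\wr\ZZ^d$, there is $c>0$ such that
$\BP m(H_m\ge cm^{d/(d+2)})\to1$.
\item There is an infinite vertex-transitive graph on which $|X_2|$ under $\PP$
does not stochastically dominate $|X_2|$ under $\BP4$.
\end{enumerate}
\end{theorem}

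Part (1) is a Varopoulos--Carne bound of the kind requested in \cite{BIK}.
Part (3), for $d\ge3$, rules out the suggested bound $\sqrt m\,(\log m)^q$ on
$H_m$, and part (4) answers the domination question. Parts (2)--(4) are simple
observations. The first two of them follow quickly from known estimates, and
bridge midpoints on wreath products were already considered by
Erschler~\cite{Ers}.

The last theorem decides the suggested transition for graphs of logarithmic
girth. Let $t_m$ be the return probability on the $D$-regular tree, and let
$\mathcal C_m$ be the event that the lift of the bridge to that tree is closed.
The notation $Z=\Theta_{\PP}(z)$ means that $Z/z$ and $z/Z$ are both tight.

\begin{theorem}\label{thm:girth}
\leavevmode
\begin{enumerate}
\item Fix $D\ge3$ and $c>0$. Let $G$ have $N$ vertices and girth
$g\ge c\log N$, and let $m^*$ be the least even $m$ with $u_m\ge2t_m$. Then
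$m^*\asymp\log N$. There are $C,\delta>0$, depending only on $D$ and $c$, such
that, for large $N$ and even $m$,
\begin{equation}\label{eq:window}
 \BP m(\mathcal C_m^c)\le Ce^{-\delta(m^*-m)},\qquad
 \BP m(\mathcal C_m)\le Ce^{-\delta(m-m^*)}.
\end{equation}
Let $N,m\to\infty$. If $m-m^*\to-\infty$, then $H_m=\Theta_{\PP}(\sqrt m)$ and
$W_m\to\alpha$ in probability. If $m-m^*\to+\infty$, then
$\BP m(H_m\ge\lfloor g/2\rfloor)\to1$.
\item There are $6$-regular Cayley expanders of logarithmic girth, and constants
$0<B_1<B_2$ and $\delta>0$, such that
\[
 \BP m(\alpha+\delta\le W_m\le\beta-\delta)\longrightarrow1
\]
uniformly over even $m\in[B_1\log N,B_2\log N]$.
\end{enumerate}
\end{theorem}

Thus the bounded window needs no spectral hypothesis. However, without one,
the bridge above the window need not have the range of the unconditioned walk.

The proofs of Theorems~\ref{thm:infinite} and \ref{thm:kernel} use only that
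$P$ is symmetric, stochastic and invariant under a transitive group, that its
off-diagonal support is the edge set, and that its nonzero entries are at least
$1/D$. They therefore also cover lazy walks and the finitely supported
symmetric walks on groups considered in \cite{BIK}.

We first extend Carne's approximation beyond the interval on which Chebyshev
polynomials are bounded. This gives the distance estimates and bounds the
entropy of the midpoint. The information argument then proves
Theorem~\ref{thm:kernel}. That theorem reduces the range to local indicators,
whose moments are polynomials in $1/\Lambda_m$ averaged over its law.

\section{Return probabilities and polynomial approximation}

By Cauchy--Schwarz and transitivity, $p_r(x,y)\le u_r$ for even $r$. Averaging
over one further step gives
\begin{equation}\label{eq:offdiag}
 p_r(x,y)\le u_{2\lfloor r/2\rfloor}\qquad(r\ge0).
\end{equation}
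A prescribed loop of length $r$ has weight $u_r$ at every base vertex. Thus, in
the matrix product for a path probability, it replaces the factor $P^r$ by
$u_rI$. In particular,
\begin{equation}\label{eq:pair}
 \BP m(X_t=X_{t+r})=\frac{u_ru_{m-r}}{u_m},\qquad
 \BP m(X_t=X_{t+r}=X_{t+r+s})=\frac{u_ru_su_{m-r-s}}{u_m},
\end{equation}
for $r,s\ge0$ whenever the times lie in $[0,m]$. For even $r$, set
\[
 \theta_r=\frac{u_r^2}{u_{2r}}\quad(r\ge0),\qquad
 \kappa_r=1-\frac{u_r}{u_{r-2}}\quad(r\ge2).
\]
The first quantity is the probability that a bridge of length $2r$ has its
midpoint at the root. It controls the intermediate returns of all longer
bridges.

\begin{lemma}\label{lem:convex}
The sequences $\theta_r$ and $\kappa_r$ are nonincreasing, with $\theta_0=1$ and
$0\le\kappa_r\le1-1/D$. For even $k,r,m$, the following hold.
\begin{enumerate}
\item If $r\le m/2$, then $u_ru_{m-r}/u_m\le\theta_r$.
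\item If $r\le m$ and $4\mid m$, then $u_ru_{m-r}/u_m\ge\theta_m$.
\item If $r\ge2$, $k\le r$ and $k\kappa_r\le1$, then $\theta_r\le e^Du_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cauchy--Schwarz for $\nu$ shows that $u_{r+2}/u_r$ is nondecreasing along even
$r$. It lies between $u_2\ge1/D$ and $1$. This gives the assertions about
$\kappa_r$, and also
$\theta_{r+2}/\theta_r=(u_{r+2}/u_r)^2(u_{2r}/u_{2r+4})\le1$.
It further gives $u_m/u_{m-r}\ge u_{2r}/u_r$, which is (1). For (2), use
$u_ru_{m-r}\ge u_{m/2}^2$ and $\theta_{m/2}\ge\theta_m$. Finally,
$u_{2r}\ge(1-\kappa_r)^{r/2}u_r$ and $u_r\le(1-\kappa_r)^{(r-k)/2}u_k$, so
\[
 \theta_r\le(1-\kappa_r)^{-k/2}u_k\le(1+D\kappa_r)^{k/2}u_k\le e^Du_k.
 \qedhere
\]
\end{proof}

For real $R\ge0$, let $b(R)=|\{x:|x|\le R\}|$. The next estimate is standard.
We include the spectral embedding proof of Lyons and Oveis Gharan~\cite{LOG}.

\begin{lemma}\label{lem:volume}
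For every $k\ge1$,
\[
 u_k\le8\int_0^\infty\frac{e^{-s}}{b\bigl(\sqrt{k/(2Ds)}\bigr)}\dd s.
\]
\end{lemma}

\begin{proof}
Fix a sign and $\eta>0$. Let $\Pi$ be the spectral projection of $P$ onto
$\{x:\pm x\ge1-\eta\}$. The number $w=\|\Pi\delta_x\|^2=\Pi(x,x)$ does not
depend on $x$, and
\[
 \sum_yP(x,y)\|\Pi\delta_x\mp\Pi\delta_y\|^2
 =2\langle\Pi\delta_x,(I\mp P)\Pi\delta_x\rangle\le2\eta w.
\]
Thus each neighbor $y$ satisfies
$\|\Pi\delta_x\mp\Pi\delta_y\|^2\le2D\eta w$. If
$|x|\le R:=(2D\eta)^{-1/2}$, the triangle inequality puts one of
$\pm\Pi\delta_x$ within $\sqrt w$ of $\Pi\delta_o$. Hence $|\Pi(o,x)|\ge w/2$,
and $w=\sum_x\Pi(o,x)^2\ge b(R)w^2/4$. Adding the two signs gives
$\nu\{1-|x|\le\eta\}\le8/b(R)$. Now use
\[
 u_k\le\int e^{-k(1-|x|)}\dd\nu(x)
 =\int_0^\infty e^{-s}\,\nu\{1-|x|\le s/k\}\dd s.\qedhere
\]
\end{proof}

We shall approximate powers of $P/\lambda$, with $\lambda$ determined by the
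bridge length. In general $\lambda<\rho$, so the error must also be controlled
outside $[-1,1]$.

\begin{lemma}\label{lem:cheb}
For each integer $k\ge1$ and real $d\ge0$, there is a polynomial $E_{k,d}$ such
that
\begin{equation}\label{eq:far}
 p_k(o,v)=\lambda^k\langle\delta_v,E_{k,d}(P/\lambda)\delta_o\rangle
 \qquad(|v|\ge d,\ \lambda>0).
\end{equation}
It satisfies $|E_{k,d}|\le2e^{-d^2/(2k)}$ on $[-1,1]$. Moreover, for all $q>1$
and all real $x$,
\begin{equation}\label{eq:outside}
 |E_{k,d}(x)|\le\bigl(2e^{-d^2/(2k)}\bigr)^{1-1/q}\max(1,|x|)^{qk}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the position of simple random walk on $\ZZ$ after $k$ steps, and let
$T_j$ denote the Chebyshev polynomials. Carne's identity is
$x^k=\EE T_{|S|}(x)$. Put $E_{k,d}(x)=\EE[T_{|S|}(x);|S|\ge d]$. All monomials
of $x^k-E_{k,d}(x)$ have degree below $d$, which proves \eqref{eq:far}. The
bound on $[-1,1]$ follows from $|T_j|\le1$ there and
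$\PP(|S|\ge d)\le2e^{-d^2/(2k)}$.

If $|x|=\cosh s$ with $s\ge0$, then $|T_j(x)|=\cosh(js)$. By convexity,
\[
 \EE|T_{|S|}(x)|^q\le\EE\cosh(qsS)=\cosh(qs)^k\le(\cosh s)^{q^2k}.
\]
The last step follows by integrating $\tanh(qs)\le q\tanh s$. Thus the $L^q$
norm of $T_{|S|}(x)$ is at most $\max(1,|x|)^{qk}$ for every real $x$.
H\"older's inequality gives \eqref{eq:outside}.
\end{proof}

\section{Maximum distance from the root}

Dividing the usual Varopoulos--Carne bound by $u_m$ loses the factor
$\rho^m/u_m$. The choice $\lambda^m=u_m$ removes this loss.

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
(1) We may assume $0<k<m$. All vertices have the same spectral measure, so
Cauchy--Schwarz gives $|\langle\delta_v,h(P)\delta_o\rangle|\le\int|h|\dd\nu$
for every polynomial $h$. Take $\lambda=u_m^{1/m}$, $d=|v|$ and $q=m/k$ in
Lemma~\ref{lem:cheb}. Since $\int\max(1,|x|/\lambda)^m\dd\nu\le2$,
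\[
 p_k(o,v)\le2\lambda^k\bigl(2e^{-d^2/(2k)}\bigr)^{(m-k)/m}.
\]
Multiply this by the same bound with $m-k$ in place of $k$, and divide by
$u_m$. The result is
\[
 \BP m(X_k=v)\le
 8\exp\left(-\frac{d^2}{2m}\Bigl(\frac{m-k}{k}+\frac{k}{m-k}\Bigr)\right)
 \le8e^{-d^2/m}.
\]

(2) Take $\lambda=\rho$ in \eqref{eq:far}. The restriction of $p_k(o,\cdot)$ to
$\{|v|\ge d\}$ has $\ell^2$ norm at most $2\rho^ke^{-d^2/(2k)}$, while
$p_{m-k}(o,\cdot)$ has norm at most $\rho^{m-k}$. Therefore
\[
 \BP m(H_m\ge d)\le2me^{-d^2/(2m)}\rho^m/u_m.
\]
The claim follows from $\rho^m/u_m=e^{o(m)}$.

(3) Put $\gamma=d/(d+2)$. Pittet and Saloff-Coste~\cite{PS} proved that
$e^{-Cr^\gamma}\le u_r\le e^{-cr^\gamma}$ for large even $r$. For large even
$k\le m$, \eqref{eq:offdiag} and Jensen's inequality $u_{m-k}\le u_m^{1-k/m}$
give
\[
 \BP m(X_k=v)\le u_ku_m^{-k/m}\le\exp(-ck^\gamma+Ckm^{\gamma-1}).
\]
If $k/m$ tends to a sufficiently small positive constant, this is at most
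$e^{-c'm^\gamma}$. A ball of radius $R$ has at most $(D+1)^R$ vertices, so a
union bound proves the claim.

(4) Take the Cartesian product $K_{n,n}\,\square\,K_q\,\square\,\ZZ$, with
$q=\lfloor n^{3/4}\rfloor$ and $n$ large. Here $D=n+q+1$. The function
$p_2(o,\cdot)$ equals $1/D$ at $o$, equals $(q-2)/D^2$ at $q-1$ neighbors of
$o$, and vanishes at the other neighbors. It equals $n/D^2$ at $n-1$ further
vertices, so $u_4\ge(1-o(1))/n$. Thus $\PP(|X_2|\le1)\sim n^{-1/2}$, whereas
\[
 \BP4(|X_2|\le1)=u_4^{-1}\sum_{|v|\le1}p_2(o,v)^2=O(n^{-3/4}).\qedhere
\]
\end{proof}

The same approximation shows that the midpoint is nearly diffusive whenever
$\theta_n$ is at least an inverse power of $n$. We need the resulting bound on
its Shannon entropy.

\begin{lemma}\label{lem:midpoint}
There is $C=C(D)$ such that, under $\BP n$ with $n\ge2$ even,
\[
 \Ent(X_{n/2})\le C\sqrt{n\log(2/\theta_n)}.
\]
\end{lemma}

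\begin{proof}
Apply Lemma~\ref{lem:cheb} with $k=n/2$, $q=2$ and $\lambda^{2n}=u_{2n}$. Then
\[
 \sum_{|v|\ge d}p_{n/2}(o,v)^2
 \le2\lambda^ne^{-d^2/n}\int\max(1,|x|/\lambda)^{2n}\dd\nu(x)
 \le4\sqrt{u_{2n}}\,e^{-d^2/n}.
\]
Dividing by $u_n$ gives $\BP n(|X_{n/2}|\ge d)\le4\theta_n^{-1/2}e^{-d^2/n}$.
Hence
\[
 \BE n|X_{n/2}|^2\le n\bigl(1+\log(4\theta_n^{-1/2})\bigr).
\]
The weights $\frac12(2D)^{-|x|}$ have total mass at most one. Nonnegativity of
relative entropy therefore gives
$\Ent(X_{n/2})\le\log2+\log(2D)\,\BE n|X_{n/2}|$, and the lemma follows.
\end{proof}

\section{Intermediate returns}

When $s\ge1$ and $p_s(z,y)>0$, let
\[
 \pi_s(w\mid z,y)=\frac{P(z,w)p_{s-1}(w,y)}{p_s(z,y)}.
\]
This is the law of the first step of an $s$-step walk from $z$ conditioned to
end at $y$. The next lemma says that each position in the first half of a loop
reveals something about the first step. It uses only that $p_r(w,\cdot)$ has
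the same $\ell^2$ norm for every $w$.

\begin{lemma}\label{lem:firststep}
Let $Y$ be a bridge of length $2h$ based at $z$, and let $1\le s\le h$. For
every deterministic function $a$ on the vertices,
\[
 \EE\sum_w\bigl(\pi_s(w\mid z,Y_s)-a(w)\bigr)^2\ge\frac{\kappa_{2h}}{2D}.
\]
\end{lemma}

\begin{proof}
The left side is at least $\sum_w\Var\pi_s(w\mid z,Y_s)$. By the Markov
property,
\[
 \pi_s(w\mid z,Y_s)=\PP(Y_1=w\mid Y_s,\ldots,Y_{2h}).
\]
This is a backward martingale, so its variance is nonincreasing in $s$. It
suffices to treat $s=h$.

The law of $Y_h$ is $p_h(z,\cdot)^2/u_{2h}$. For $P(z,w)>0$, put
$M_w=p_{h-1}(w,Y_h)/p_h(z,Y_h)$. The support of $p_{h-1}(w,\cdot)$ is contained
in that of $p_h(z,\cdot)$. Consequently,
\[
 \EE M_w^2=\frac1{u_{2h}}\sum_yp_{h-1}(w,y)^2
 =\frac{u_{2h-2}}{u_{2h}}=:\xi^2,
\]
where $\xi=(1-\kappa_{2h})^{-1/2}\ge1+\kappa_{2h}/2$. Also
$\sum_wP(z,w)M_w=1$ and $0\le\EE M_w\le\xi$. It follows that
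\[
 \sum_wP(z,w)\Var M_w
 \ge\xi^2-\xi\sum_wP(z,w)\EE M_w=\xi^2-\xi\ge\frac{\kappa_{2h}}2.
\]
Since $\pi_h(w\mid z,Y_h)=P(z,w)M_w$ and $P(z,w)\ge1/D$, the proof is complete.
\end{proof}

We now charge each long loop to the entropy of the midpoint. Write
$\Sigma_n=\theta_0+\theta_2+\cdots+\theta_n$ for even $n$.

\begin{lemma}[Entropy cost of long loops]\label{lem:cost}
If $n$ is a positive multiple of $8$, then, under $\BP n$,
\begin{equation}\label{eq:cost}
 \kappa_n\theta_n\le\frac{512D\,\Sigma_n}{n^2}\Ent(X_{n/2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $T=n/2$ and let $t<T$. Given $X_0,\ldots,X_t$, the law of $X_{t+1}$ is
$\pi_{n-t}(\cdot\mid X_t,o)$. If $X_T$ is also given, it is
$\pi_{T-t}(\cdot\mid X_t,X_T)$. Set
\[
 Z_t=\sum_w\bigl(\pi_{T-t}(w\mid X_t,X_T)-\pi_{n-t}(w\mid X_t,o)\bigr)^2.
\]
Pinsker's inequality and the chain rule for mutual information give
\begin{equation}\label{eq:budget}
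 \sum_{t<T}\BE nZ_t
 \le2\sum_{t<T}I(X_{t+1};X_T\mid X_0,\ldots,X_t)=2\Ent(X_T).
\end{equation}

Fix $3n/8\le t<T$. Let $J$ be the set of even integers in $[n/4,n/2]$, and let
$K$ count the $j\in J$ with $X_{t+j}=X_t$. All these times are below $n$. Let
$A_j$ be the event that $j$ is the largest index counted by $K$. Apart from
requiring $X_{t+j}=X_t$, this event restricts only the path after time $t+j$.
Hence, conditional on $A_j$ and $X_t=z$, the segment $(X_t,\ldots,X_{t+j})$ is
a bridge of length $j$ based at $z$. The vertex $X_T$ is its position at time
$T-t\le n/8\le j/2$, and $\pi_{n-t}(\cdot\mid z,o)$ is deterministic.
Lemma~\ref{lem:firststep} applies. The events $A_j$ partition $\{K>0\}$, and
$\kappa_j\ge\kappa_n$, so
\begin{equation}\label{eq:gain}
 \BE nZ_t\ge\frac{\kappa_n}{2D}\,\BP n(K>0).
\end{equation}

By \eqref{eq:pair} and Lemma~\ref{lem:convex}(2), $\BE nK\ge n\theta_n/8$. If
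$j,j+i\in J$ and $i\ge0$, then $i\le n/4\le(n-j)/2$. Thus \eqref{eq:pair} and
Lemma~\ref{lem:convex}(1) give
\[
 \BE nK^2\le2\sum_{j\in J}\frac{u_ju_{n-j}}{u_n}
 \sum_{\substack{i\ge0\\j+i\in J}}\frac{u_iu_{n-j-i}}{u_{n-j}}
 \le2\Sigma_n\,\BE nK.
\]
By Cauchy--Schwarz, $\BP n(K>0)\ge n\theta_n/(16\Sigma_n)$. Insert this into
\eqref{eq:gain}, sum over the $n/8$ values of $t$, and compare with
\eqref{eq:budget}.
\end{proof}

Inequality \eqref{eq:cost} is weak when $\kappa_n$ is small. In that case
Lemma~\ref{lem:convex}(3) is effective, as long as the graph grows quickly.
Scales of polynomial growth are treated separately.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Assume $\varepsilon\le1/4$, and fix $a>6/\varepsilon$. Constants in this proof
depend only on $D$ and $\varepsilon$. We shall show that
\begin{equation}\label{eq:theta}
 \theta_n\le C\bigl(u_n+n^{-3/2+\varepsilon}\bigr)\qquad(n\ge2\text{ even}).
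\end{equation}
For even $r$, this implies \eqref{eq:kernel} by \eqref{eq:offdiag} and
Lemma~\ref{lem:convex}(1). For odd $r$, the same facts and $u_{m-2}\le Du_m$ give
\[
 \BP m(X_r=v)\le\frac{u_{r-1}u_{m-r-1}}{u_m}\le D\theta_{r-1},
\]
and we use $u_{r-1}\le Du_{r+1}\le D\max_vp_r(o,v)$.

We need the following result \cite[Corollary 1.4]{TT}, valid for finite and
infinite connected vertex-transitive graphs. There is $n_0=n_0(a)$ such that,
if $b(R_0)\le R_0^ab(1)$ for an integer $R_0\ge n_0$, then
$b(jR_0)\asymp h(j)b(R_0)$ for all integers $j\ge1$. Here $h$ is continuous,
nondecreasing and piecewise monomial. Its degrees and the comparison constants
are bounded in terms of $a$.

Let $R_0$ be the least integer $R\ge n_0$ with $b(R)\le R^a$, and put
$R_0=\infty$ if there is none. Minimality and the quoted result give, for some
$A=A(a)$,
\begin{align}
 b(R)&\ge c\min(R,R_0)^a &&(R>0),\label{eq:fast}\\
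 b(R')&\le C(R'/R)^Ab(R) &&(R'\ge R\ge R_0).\label{eq:doubling}
\end{align}

\emph{Lengths $n\le R_0^3$.} Lemma~\ref{lem:volume} and \eqref{eq:fast} give
$u_k\le C(k^{-a/2}+R_0^{-a})$ for $k\ge1$. Hence $u_k\le C(k+2)^{-a/3}$ for
$0\le k\le n$. Suppose that $8\mid n$ and $\theta_n\ge n^{-2}$. Let $k$ be the
largest even integer not exceeding $\min(n,1/\kappa_n)$.
Lemma~\ref{lem:convex}(3) gives $n^{-2}\le C(k+2)^{-a/3}$, so
\[
 \min(n,1/\kappa_n)<k+2\le Cn^{6/a}.
\]
For $n$ larger than a constant, this forces $1/\kappa_n\le Cn^{6/a}$.
Lemmas~\ref{lem:midpoint} and \ref{lem:cost} then give
$\theta_n\le C\Sigma_nn^{-3/2+6/a}\sqrt{\log n}$, and therefore
\begin{equation}\label{eq:bootstrap}
 \theta_n\le C\Sigma_nn^{-3/2+\varepsilon}.
\end{equation}
This also holds if $\theta_n<n^{-2}$ or $n$ is bounded. By monotonicity it
extends to all even $2\le n\le R_0^3$. Summing it gives, for any integer
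$n_1\ge1$,
\[
 \Sigma_n\le n_1+C\Sigma_n\sum_{i\ge n_1}i^{-5/4}.
\]
Choose the constant $n_1$ so that the last term is at most $\Sigma_n/2$. Then
$\Sigma_n\le2n_1$, and \eqref{eq:bootstrap} proves \eqref{eq:theta}.

\emph{Lengths $n>R_0^3$.} We may assume that $n$ exceeds a large constant.
Split the integral in Lemma~\ref{lem:volume} at $s=n/(2DR_0^2)$. Use
\eqref{eq:doubling} below this point and $b\ge1$ above it. This gives
\[
 u_n\le\frac{C}{b(\sqrt n)}+8e^{-n^{1/3}/(2D)}\le\frac{C'}{b(\sqrt n)},
\]
because $b(\sqrt n)\le Cn^{A/2}R_0^a\le Cn^{A/2+a/3}$.

For a lower bound, put $\varphi(x)=(2\sqrt n-|x|)_+$. Then
$\|\varphi\|_2^2\ge nb(\sqrt n)$ and
$\langle\varphi,(I-P)\varphi\rangle\le b(2\sqrt n)\le Cb(\sqrt n)$. Jensen's
inequality and \eqref{eq:offdiag} give
\[
 (1-C/n)^{2n}\|\varphi\|_2^2\le\langle\varphi,P^{2n}\varphi\rangle
 \le u_{2n}\|\varphi\|_1^2\le u_{2n}\,b(2\sqrt n)\|\varphi\|_2^2.
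\]
Thus $u_{2n}\ge c/b(\sqrt n)\ge c'u_n$. Hence $\theta_n\le Cu_n$, which
completes the proof of \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Work with the lazy matrix $(I+P)/2$, for which \eqref{eq:theta} holds with $2D$
in place of $D$. Its spectrum is nonnegative. For $N>D+1$ the graph has two
nonadjacent vertices, so interlacing puts the second eigenvalue $\lambda$ in
$[1/2,1)$. Write its multiplicity as $\mu N$. We may assume that $N$ is large
and $\mu\ge N^{-1/2}$.

Let $r$ be the largest even integer with $\lambda^r\ge N^{-1/4}$. Then
$r\ge c\log N$ and $\lambda^r\le4N^{-1/4}$. Since $u_r\ge\mu\lambda^r$, we have
$\lambda^ru_r\ge1/N$, and so $u_{2r}\le1/N+\lambda^ru_r\le2\lambda^ru_r$.
Therefore
\[
 \theta_r\ge\frac{u_r}{2\lambda^r}\ge\frac\mu2.
\]
The first inequality gives $u_r\le8N^{-1/4}\theta_r$, so the term $Cu_r$ in
\eqref{eq:theta} can be absorbed on the left. Hence
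$\mu\le Cr^{-3/2+\varepsilon}$.
\end{proof}

\section{The range law}

We use the local indicators of \cite{BIK,Ben}. Time is kept linearly ordered,
so no re-rooting invariance is required. For $m>2L$ and $0\le i<m-L$, let $Q_i$
be the indicator that $X_i\notin\{X_{i+1},\ldots,X_{i+L}\}$. Put
\[
 Y_{m,L}=\frac1m\sum_{i<m-L}Q_i,\qquad
 F_L(z)=\sum_{r\le L}f_rz^r,\qquad
 \Delta_{m,L}=\sum_{r=L+1}^{m-L-1}\frac{u_ru_{m-r}}{u_m}.
\]
For even $m$, Theorem~\ref{thm:kernel} with $\varepsilon=1/4$ and the symmetry
$r\leftrightarrow m-r$ give
\begin{equation}\label{eq:middle}
 \Delta_{m,L}\le C(D)\Bigl(\sum_{r=L}^{m}u_r+L^{-1/4}\Bigr).
\end{equation}

\begin{lemma}\label{lem:local}
Suppose $u_m>0$. Then $W_m\le Y_{m,L}+L/m$ and
\begin{equation}\label{eq:approx}
 \BE m|W_m-Y_{m,L}|\le2L/m+\Delta_{m,L}.
\end{equation}
Write $(1-F_L(z))^k=\sum_sc_sz^s$. For fixed $k$ and $L$, uniformly in $G$ as
$m\to\infty$,
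\begin{equation}\label{eq:moments}
 \BE mY_{m,L}^k=\sum_sc_s\frac{u_{m-s}}{u_m}+O(1/m).
\end{equation}
For even $m$, the sum equals $\EE(1-F_L(1/\Lambda_m))^k$.
\end{lemma}

\begin{proof}
The range counts the times $i<m$ at which $X_i$ is visited for the last time
before $m$. For $i<m-L$, the indicator of this event is at most $Q_i$. If also
$i\ge L$, the two indicators differ only when $X_i=X_{i+r}$ for some $r$ with
$L<r<m-L$ and $i+r<m$. Discarding the first and last $L$ indices and using
\eqref{eq:pair} proves \eqref{eq:approx}.

Consider $k$ indices with mutual distances greater than $L$. Write $1-Q_i$ as
the sum over $r\le L$ of the indicators that the first return to $X_i$ after
time $i$ occurs at time $i+r$. Each such event replaces a factor $P^r$ by
$f_rI$, and the time intervals involved are disjoint. Expanding the product of
the $k$ indicators $Q_i$ therefore gives expectation $\sum_sc_su_{m-s}/u_m$.
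There are $m^k-O(m^{k-1})$ such ordered tuples, which proves
\eqref{eq:moments}. Finally, $\EE\Lambda_m^{-s}=u_{m-s}/u_m$ for $0\le s<m$.
\end{proof}

It remains to show that small or negative values of $\Lambda_m$ play no role.

\begin{lemma}\label{lem:tilt}
Let $m$ be even.
\begin{enumerate}
\item For even $2\le s<m$ and $x>0$,
\[
 \EE\Lambda_m^{-s}\le D^{s/2},\qquad
 \PP(|\Lambda_m|\le x)\le\bigl(x/u_s^{1/s}\bigr)^m.
\]
\item For odd $\ell\le m$, we have
$\PP(\Lambda_m<0)\le D^\ell(1+u_\ell)^{2-m/\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $u_{m-s}\le D^{s/2}u_m$ and Jensen's inequality
$u_m\ge u_s^{m/s}$. For (2), let $j$ be the largest odd integer with
$\ell j\le m$. The matrix $P^\ell-u_\ell I$ has nonnegative entries, so
$\int(x^\ell-u_\ell)^j\dd\nu\ge0$. The integrand is at most $x^{\ell j}$ on
$[0,1]$, and at most $-(1+u_\ell)^j|x|^{\ell j}$ on $[-1,0)$. Thus
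\[
 (1+u_\ell)^j\int_{x<0}|x|^m\dd\nu
 \le\int_{x\ge0}x^{\ell j}\dd\nu\le u_{\ell j-1}\le D^\ell u_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For each fixed $r$, local convergence gives $u_r^{(n)}=u_r$ and
$f_r^{(n)}=f_r$ for large $n$. Since $u_s^{1/s}\to\rho$ along even $s$,
Lemma~\ref{lem:tilt}(1) shows that $\Lambda\ge\rho$. It also shows that each
negative power of $\Lambda^{(n)}_{m_n}$ is uniformly integrable. If $G$ is
bipartite, then $F_L$ is even. Otherwise $u_\ell>0$ for some odd $\ell$, and
Lemma~\ref{lem:tilt}(2) gives $\PP(\Lambda^{(n)}_{m_n}<0)\to0$. In either case,
\eqref{eq:moments} shows that the $k$th moment of $Y^{(n)}_{m_n,L}$ converges to
\[
 \EE\bigl(1-F_L(1/\Lambda)\bigr)^k.
\]
As $L\to\infty$, we have $F_L(1/\Lambda)\uparrow F(1/\Lambda)\le1$. By
\eqref{eq:transience}, \eqref{eq:middle} and \eqref{eq:approx}, the mean
distance between $W^{(n)}_{m_n}$ and $Y^{(n)}_{m_n,L}$ tends to zero when first
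$n\to\infty$ and then $L\to\infty$. These variables lie in $[0,1]$. Hence all
moments of $W^{(n)}_{m_n}$ converge to those of $1-F(1/\Lambda)$, which proves
\eqref{eq:mixture}.

In an expander on $N$ vertices, balls grow exponentially until they contain
half the graph. Thus $b(R)\ge c\min(R^4,N)$, and Lemma~\ref{lem:volume} gives
$u_r\le C(r^{-2}+1/N)$. This implies \eqref{eq:transience} when $m_n=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Since $|\Lambda_m|\le\rho$, Lemma~\ref{lem:tilt} shows that
$|\Lambda_m|\to\rho$ in probability along even $m$. If $G$ is not bipartite,
then also $\Lambda_m\to\rho$. Now $u_{m+2}/u_m=\EE\Lambda_m^2$ and
$u_{m+1}/u_m=\EE\Lambda_m$. It follows that $u_{m-s}/u_m\to\rho^{-s}$ for each
fixed $s$, where $m$ and $s$ are restricted to even values only in the bipartite
case. By \eqref{eq:moments} with $k=1,2$,
\[
 Y_{m,L}\xrightarrow{\PP}1-F_L(1/\rho).
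\]

If $G$ is recurrent, then $\rho=1$ and $F(1)=1$. The bound
$W_m\le Y_{m,L}+L/m$ gives $W_m\to0$. If $G$ is transient, then
\eqref{eq:middle} gives $\lim_L\limsup_m\Delta_{m,L}=0$ along even $m$. For odd
$m$, exactly one of $r$ and $m-r$ is odd, so \eqref{eq:offdiag} gives
$\Delta_{m,L}\le2(u_{m-1}/u_m)\Delta_{m-1,L-1}$. The same limit therefore holds
along all admissible lengths, and \eqref{eq:approx} proves the convergence.

For even $r$, we have $u_{2r}\le\rho^ru_r$, and hence $u_r\rho^{-r}\le\theta_r$.
In the transient case, \eqref{eq:theta} and \eqref{eq:offdiag} now give
$\sum_ru_r\rho^{-r}<\infty$, which means that $F(1/\rho)<1$. (This summability
is a known theorem; see \cite[Theorem 7.8]{Woe}.) Finally, $F$ is strictly
increasing on $[0,1/\rho]$, and $\rho=1$ if and only if $G$ is amenable
\cite{Kes,Woe}.
\end{proof}

\section{Transitions with only logarithmic girth}

We first show that the odds against a closed lift grow geometrically with the
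bridge length. This does not require knowing where the transition occurs.

\begin{proof}[Proof of Theorem~\ref{thm:girth}(1)]
Let $A_\ell$ be the matrix counting nonbacktracking walks of length $\ell$, and
let $U_\ell$ denote the Chebyshev polynomials of the second kind. On any
$D$-regular graph,
\[
 \sum_{0\le j\le\ell/2}A_{\ell-2j}=(D-1)^{\ell/2}U_\ell(P/\rT);
\]
see \cite[Section 1.4]{DSV}. For even $m$ we also have the expansion
\[
 x^m=\sum_{\substack{0\le\ell\le m\\\ell\text{ even}}}c_{m,\ell}U_\ell(x),
 \qquad
 c_{m,\ell}=2^{-m}\frac{\ell+1}{m+1}\binom{m+1}{(m-\ell)/2}.
\]
Apply these identities on $G$ and on the tree, and subtract. This gives
\[
 u_m-t_m=\rT^m\sum_\ell c_{m,\ell}\,w_\ell,\qquad
 w_\ell=(D-1)^{-\ell/2}\sum_{0\le j<\ell/2}A_{\ell-2j}(o,o).
\]
The weights $w_\ell$ are nonnegative, do not depend on $m$, and vanish for
$\ell<g$. Put $B=2/\log(1/\rT)$. There is $\delta>0$ such that, for large $N$ and
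$g\le\ell\le m\le B\log N$,
\[
 \frac{c_{m+2,\ell}}{c_{m,\ell}}
 =\frac{(m+1)(m+2)}{(m+3)^2-(\ell+1)^2}\ge e^{2\delta}.
\]
Since $t_{m+2}\le\rT^2t_m$, it follows that
\begin{equation}\label{eq:odds}
 \frac{u_{m+2}-t_{m+2}}{t_{m+2}}\ge e^{2\delta}\,\frac{u_m-t_m}{t_m}
 \qquad(m\le B\log N).
\end{equation}

We have $\BP m(\mathcal C_m)=t_m/u_m\le N\rT^m$. Hence
$g\le m^*\le\frac B2\log(2N)+2$. The odds $(u_m-t_m)/t_m$ are below one at
$m^*-2$ and at least one at $m^*$. Iterating \eqref{eq:odds} proves
\eqref{eq:window} for $m\le B\log N$. For larger $m$, use
$N\rT^m\le\rT^{m/2}$ and decrease $\delta$ if necessary.

The remaining assertions follow from \cite[Lemmas 7 and 8]{Ben}. These state
that, given $\mathcal C_m$, the lift is a tree bridge and has height
$\Theta_{\PP}(\sqrt m)$, and that $\mathcal C_m^c$ implies
$H_m\ge\lfloor g/2\rfloor$. Below the window, $\sqrt m=o(g)$. With high
probability the lift then stays in a ball that is mapped isomorphically into
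$G$, so its height and range are preserved. Theorem~\ref{thm:infinite} on the
tree gives $W_m\to\alpha$.
\end{proof}

For an intermediate phase, we combine a small quotient that supplies the girth
with a large quotient that supplies eigenvalues between $\rT$ and $1$.

\begin{proof}[Proof of Theorem~\ref{thm:girth}(2)]
Let $x,y\in\SL_2(\ZZ)$ freely generate a free group. Set
\[
 (s_1,s_2,s_3)=(x,y,xy),\qquad (s_1',s_2',s_3')=(x^2,y,xyx^{-1}).
\]
The second triple is a free basis of a subgroup. Let $v_m$ and $\sigma$ be the
return probability and spectral radius of the walk on $\langle x,y\rangle$ with
generators $s_i^{\pm1}$. This group is nonamenable and is not free on the
$s_i$. Kesten's theorems~\cite{Kes} therefore give $\rT<\sigma<1$, where $D=6$.
Fix $\zeta>0$ with $\rT<\sigma e^{-\zeta}<\sigma e^\zeta<1$.

For a small fixed $\eta\in(0,1/6]$ and each large prime $p$, choose a prime
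$q\in[p^\eta,2p^\eta]$. Let $G$ be the Cayley graph of
$\SL_2(\mathbb F_p)\times\SL_2(\mathbb F_q)$ with generators
$(s_i,s_i')^{\pm1}$. Then $\log N\sim(3+3\eta)\log p$. The integer entries of a
word of length $m$ are at most $C^m$ in absolute value. Thus the second
coordinate forces girth at least $c\log q$. For the same reason, the return
probability $u_m'$ of the first coordinate equals $v_m$ for $m\le c_0\log p$,
with $c_0>0$ independent of $\eta$. Summing \eqref{eq:offdiag} over the second
coordinate gives
\begin{equation}\label{eq:sandwich}
 q^{-3}u_m'\le u_m\le u_m'\qquad(m\text{ even}).
\end{equation}

We next check expansion. Bourgain and Gamburd~\cite{BG} proved that any finite
set generating a nonelementary subgroup of $\SL_2(\ZZ)$ gives expanders modulo
large primes. This applies to each coordinate separately. The first coordinate
also has triangles. If $P'$ is its transition matrix, then $(P')^3-u_3'I$ is
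nonnegative with row sums $1-u_3'$, so the spectrum of $P'$ is bounded away from
$-1$. Hence $u_{m_0}'\le2/|\SL_2(\mathbb F_p)|$ for some even $m_0\le C\log p$.

Consider an eigenvalue $\lambda$ of $P$ on the orthogonal complement of the
functions of the second coordinate. Its eigenspace there is a representation of
$\SL_2(\mathbb F_p)$ with no nonzero invariant vector. It therefore has
dimension at least $(p-1)/2$. Taking the trace of $P^{m_0}$ gives
\[
 \tfrac12(p-1)\lambda^{m_0}\le Nu_{m_0}\le2q^3\le16\sqrt p.
\]
Thus $|\lambda|$ is bounded away from one, and the graphs $G$ are connected
expanders.

Finally, let $m$ be even with $\frac14c_0\log p\le m\le\frac12c_0\log p$. By
\eqref{eq:sandwich}, $u_{2m}\le\sigma^{2m}$ and
$u_m\ge q^{-3}\sigma^me^{-o(m)}$. Consequently,
\[
 \PP\bigl(|\Lambda_m|\notin[\sigma e^{-\zeta},\sigma e^\zeta]\bigr)
 \le\frac{(\sigma e^{-\zeta})^m}{u_m}+\frac{u_{2m}}{(\sigma e^\zeta)^mu_m}
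 \le2q^3e^{-\zeta m+o(m)}.
\]
This tends to zero if $\eta<\zeta c_0/12$. The graphs converge locally to the
tree. By Theorem~\ref{thm:finite} and \eqref{eq:treeF}, every subsequential
limit of $W_m$ is supported in one fixed compact subinterval of
$(\alpha,\beta)$. This proves the claim.
\end{proof}

\end{document}
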